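# Multicut is fixed-parameter tractable on Eulerian digraphs: treewidth reduction for arbitrarily many terminal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Directed Multicut and Symmetric Directed Multicut are fixed-parameter tractable on Eulerian digraphs, parameterized only by the number $k$ of deleted arcs. This settles both problems left open by Galby, Sharma and van der Steenhoven. The algorithm is deterministic, runs in time $2^{O(k^8)}n^{O(1)}$, handles arbitrary weights, and counts the minimal solutions.

We also remove the dependence on the number of terminals from treewidth reduction for multicuts: all minimal multicuts of size at most $k$ lie in a torso of treewidth $2^{O(k^2)}$. Both results hold for a class of instances that also includes approximately balanced digraphs and undirected Vertex Multicut.

## 1. Introduction

### 1.1 The problems

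An *instance* consists of a loopless digraph $D=(V,E)$, possibly with parallel arcs, a set $U\subseteq V\cup E$ of deletable elements, an integer $k\ge1$, and a set $R$ of *requests*. A request $r$ has a first end $s_r\in V$ and a second end $t_r\in V$. Ends of requests are *terminals*. There are two *kinds* of request.

- A set $S$ *cuts* a *one-way* request $r$ if $D-S$ has no directed path from $s_r$ to $t_r$.
- A set $S$ *cuts* a *symmetric* request $r$ if no strong component of $D-S$ contains both $s_r$ and $t_r$.

A *candidate* is a set $S\subseteq U$ with $|S|\le k$. A *multicut* is a candidate that cuts every request. It is *minimal* if no proper subset is a multicut. Directed Multicut has only one-way requests, and Symmetric Directed Multicut has only symmetric ones. We write $n$ for the size of the input.

For an undirected graph $H$ and $C\subseteq V(H)$, the graph $\operatorname{torso}(H,C)$ has vertex set $C$. Two vertices are adjacent in it if $H$ has a path between them with no internal vertex in $C$.

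### 1.2 Previous results

**Undirected graphs.** Multicut is fixed-parameter tractable (FPT) in $k$, by Marx and Razgon [19] and by Bousquet, Daligault and Thomassé [5]. A faster algorithm is given in [7]. The weighted problem was shown to be FPT using flow augmentation [15].

**General digraphs.** Directed Multicut is W[1]-hard in $k$ [19], already for four requests [21]. It is FPT for three requests [14]. Symmetric Directed Multicut is FPT in $k+|R|$ [10] and W[1]-hard in $k$ [20].

**Eulerian digraphs.** Galby, Sharma and van der Steenhoven [12] proved that Directed Multicut with arc deletion is FPT in $k+|R|$. They left open the complexity of both Directed Multicut and Symmetric Directed Multicut in $k$ alone. Blažej et al. [2], independently of [12], solved arc-deletion Directed Odd Cycle Transversal on Eulerian digraphs, and more generally on nearly Eulerian ones. They ask which other W-hard problems, including weighted ones, become tractable there.

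**Treewidth reduction.** The theorem of Marx, O'Sullivan and Razgon [18] places all minimal multicuts of an undirected graph in a torso whose treewidth is bounded in terms of $k$ and the number of terminals. For edge cuts, and for Eulerian digraphs, the bound in [12] is $|T|^2\,2^{O(k^2)}$, where $T$ is the set of terminals. For arbitrarily many terminals in an undirected graph, Lokshtanov et al. [16] preserve all minimal multicuts in a subgraph with no large $(k+2)$-connected set. That condition does not bound treewidth.

### 1.3 New results

An instance has *backflow at most* $\beta$ if the following holds for every candidate $S$ and every $X\subseteq V\setminus S$:

> If no arc of $D-S$ leaves $X$, then at most $\beta$ arcs of $D-S$ enter $X$.

In an Eulerian digraph every vertex set is entered and left by equally many arcs. The following bounds are therefore immediate.

| Digraph | Deletable elements | Backflow at most |
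|---|---|---|
| Eulerian | arcs | $k$ |
| every set left by $p$ arcs is entered by at most $\alpha p+\Delta$ arcs | arcs | $\alpha k+\Delta$ |
| Eulerian | vertices of in-degree at most $\Delta$ | $k\Delta$ |
| undirected, each edge replaced by two opposite arcs | vertices | $0$ |

Undirected edge deletion reduces to the last row by subdividing edges.

**Theorem 1.** There is a deterministic algorithm with running time $2^{O((k+\beta)^8)}n^{O(1)}$ for the following task. Given $\beta$, an instance of backflow at most $\beta$, and integer weights on $U$, compute for each $j\le k$ the number of minimal multicuts of size $j$ and, if one exists, one of minimum weight.

In particular, **Directed Multicut and Symmetric Directed Multicut on Eulerian digraphs are FPT in the number of deleted arcs**, also with nonnegative arc weights.

**Theorem 2.** In the same time one can compute a set $C^\circ\subseteq V$ that contains every vertex, and both ends of every arc, of every minimal multicut, and whose torso in the underlying undirected graph of $D$ has treewidth $2^{O((k+\beta)^2)}$.

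**Theorem 3.** Let $\varphi(S)$ be a $\mathrm{CMSO}_2$ formula. Suppose there is a constant $e$ such that, for each fixed $k$, one can test $D\models\varphi(S)$ in time $O(n^e)$ for any given digraph $D$ and set $S$ of size at most $k$. Then the task of Theorem 1, restricted to minimal multicuts satisfying $\varphi$, is nonuniformly FPT in $k+\beta$.

To our knowledge, Theorems 2 and 3 and the counting part of Theorem 1 are new even for undirected graphs. We do not improve the running time for the undirected decision problem. By the hardness results above, $\beta$ cannot be dropped from Theorem 1 unless FPT = W[1].

### 1.4 Method

We never modify the digraph. We only delete requests that are implied by the others. When our deletion rules no longer apply, the instance has two properties.

1. The terminals lie in a torso of bounded treewidth (Section 4).
2. However its tree decomposition is cut into $p$ pieces with small boundaries, only $O_{k,\beta}(p)$ pairs of pieces are joined by a request (Section 5).

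The first property does not give an algorithm by itself, because unboundedly many requests may cross a separation. The second lets us merge pieces one at a time so that each piece always shares requests with boundedly many others. We run a dynamic program along this sequence (Section 7).

Several ideas are borrowed. Finding redundant requests with important separators comes from [16], and Lemma 4(b) follows the outline of an argument there. Lemma 3 is a form of the anti-isolation lemma (see [21], and compare [1]). The linkage invariant in Lemma 5 is in the spirit of lean tree decompositions [24]. Greedy merging and dynamic programming over small connected sets come from Guillemot and Marx [13] and from twin-width [4], which was applied to Directed Multicut in [14]. The density bound in Lemma 4(c) is what makes these methods work for arbitrarily many requests.

## 2. Preliminaries

We use the following published results.

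**(T1) Important separators** [17, 6; see 9, Chapter 8]. Let $w$ be a vertex and $T\not\ni w$ a vertex set in a graph or digraph. A *$(w,T)$-separator* is a vertex set $Z$, disjoint from $T\cup\{w\}$, that meets all paths from $w$ to $T$. Its *reach* is the set of vertices reachable from $w$ after deleting $Z$. It is *important* if it is inclusion-minimal and no separator of at most the same size has strictly larger reach.

There are at most $4^p$ important separators of size at most $p$, and they can be listed in time $4^pn^{O(1)}$. For every separator $Z$ there is an important one of size at most $|Z|$ whose reach contains that of $Z$.

**(T2) Two-terminal treewidth reduction** [18, Lemma 2.11]. Given an undirected graph $H$, nonadjacent vertices $x,y$, and an integer $b$, one can compute in time $2^{O(b^2)}n^{O(1)}$ a set $C\subseteq V(H)\setminus\{x,y\}$ that contains all minimal $x$–$y$ separators of size at most $b$ and satisfies $\operatorname{tw}(\operatorname{torso}(H,C))\le2^{O(b^2)}$. The explicit bounds come from the recursion in that proof, which has depth at most $b$ and creates at most $3^{2b}$ subproblems for each layer of the graph.

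**(T3) Unions** [18, Lemma 2.8]. We have $\operatorname{tw}(\operatorname{torso}(H,\bigcup_iC_i))+1\le\sum_i(\operatorname{tw}(\operatorname{torso}(H,C_i))+1)$.

**(T4) Extensions** [18, Lemma 2.9]. If $C_K\subseteq K$ for each component $K$ of $H-C$, then
$$\operatorname{tw}\Big(\operatorname{torso}\big(H,C\cup\textstyle\bigcup_KC_K\big)\Big)\le \operatorname{tw}(\operatorname{torso}(H,C))+\max_K\operatorname{tw}(\operatorname{torso}(H[K],C_K))+1 .$$

**(T5) Approximating treewidth** [11]. For a graph of treewidth $t$, a tree decomposition of width $O(t^2)$ can be computed in polynomial time.

**(T6) Sauer–Shelah lemma** [23]. A family of subsets of $P$ that shatters no set of more than $N$ elements has at most $(|P|+1)^N$ members.

### Regions

Let $\vec G$ be obtained from $D$ by subdividing each arc once, and identify its vertex set with $V\cup E$. Deleting $S$ from $D$ corresponds to deleting the vertex set $S$ from $\vec G$. Let $G$ be the undirected graph underlying $\vec G$. We write $N(X)$ for the open neighbourhood of $X$ in $G$.

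Put $b=k+2\beta$. A *region* is a connected vertex set $X$ of $G$ with $|N(X)|\le b$. A *$w$-region* is a region containing $w$.

For a candidate $S$ and $w\in V\setminus S$, let $\mathrm{Out}_S(w)$ be the set of vertices reachable from $w$ in $D-S$. Let $\mathrm{In}_S(w)$ be the set of vertices that reach $w$ in $D-S$. The next lemma is our only use of the backflow bound.

**Lemma 1.** Let $X$ be $\mathrm{Out}_S(w)$, $\mathrm{In}_S(w)$, or their intersection. Let $X^*$ consist of $X$ and all arcs outside $S$ that have an end in $X$ and both ends in $X\cup S$. Then $X^*$ is a $w$-region, $X^*\cap V=X$, and $N(X^*)\cap V\subseteq S$.

*Proof.* No arc of $D-S$ leaves $\mathrm{Out}_S(w)$, so at most $\beta$ enter it. The same holds for the complement of $\mathrm{In}_S(w)$ in $V\setminus S$. In all three cases, therefore, at most $2\beta$ arcs of $D-S$ have exactly one end in $X$. Every element of $N(X^*)$ is such an arc or belongs to $S$. Finally, $X$ is weakly connected in $D-S$, so $X^*$ is connected in $G$. ∎

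## 3. Redundant requests

A *guard* is a set $W\subseteq V$ of at most $k+1$ vertices, not necessarily deletable, that cuts every request. Until Section 7.4 we assume that a guard $W$ is given. It remains a guard when requests are deleted.

Call a request $r$ *dominated* if the following holds for every $w\in W$ and all $w$-regions $X\ni s_r$ and $Y\ni t_r$: some request $r'\ne r$ of the same kind has $s_{r'}\in X$ and $t_{r'}\in Y$.

**Lemma 2.** Deleting a dominated request does not change the set of multicuts.

*Proof.* Suppose a candidate $S$ does not cut the dominated request $r$. We find another request that it does not cut.

If $r$ is one-way, a path from $s_r$ to $t_r$ in $D-S$ contains some $w\in W$. Apply the definition to the regions $\mathrm{In}_S(w)^*$ and $\mathrm{Out}_S(w)^*$. We obtain a one-way request $r'\neq r$ such that $s_{r'}$ reaches $w$ and $w$ reaches $t_{r'}$ in $D-S$.

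If $r$ is symmetric, the strong component $X$ of $D-S$ containing its ends contains some $w\in W$. Apply the definition with both regions equal to $X^*$. We obtain a symmetric request $r'\ne r$ with both ends in $X$. ∎

Put $a=(b+1)4^{b+1}$. Let $(A_j)_{j\in J}$ be a family of vertex sets of $G$, with repetitions allowed. A *$(w,q)$-core* of the family is a set $J'\subseteq J$ of at most $qa$ indices with this property: every $w$-region that meets $A_j$ for some $j\notin J'$ meets $A_{j'}$ for at least $q$ indices $j'\in J'$.

**Lemma 3.** A $(w,q)$-core always exists and can be computed in time $2^{O(b)}$ times a polynomial in the input size.

*Proof.* First let $q=1$, and let $T=\bigcup_jA_j$. We shrink $T$ to at most $a$ vertices so that every $w$-region meeting the original set still meets it. If $w\in T$, keep only $w$.

Otherwise, while $|T|>a$, temporarily add a vertex $z$ adjacent to all of $T$, and list the important $(w,\{z\})$-separators of size at most $b+1$. They cover at most $a$ vertices, so some $x\in T$ lies in none of them.

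No $w$-region $X$ has $X\cap T=\{x\}$. If one did, $N(X)\cup\{x\}$ would be a separator of size at most $b+1$ whose reach contains a neighbour of $x$. By (T1), some important separator of size at most $b+1$ would also have this neighbour in its reach. Since $x$ is adjacent to $z$, that separator would contain $x$. So we may remove $x$ from $T$.

At the end, choose for each remaining vertex one index $j$ such that $A_j$ contains it. This gives a $(w,1)$-core.

For general $q$, do this $q$ times, each time on the indices not yet chosen. A $w$-region that meets a set never chosen meets a chosen set from each round. ∎

Put $h=2(k+1)$, which bounds the number of pairs consisting of a vertex of $W$ and a kind. Put
$$m=4(2b+1)ah+1=2^{O(b)}.$$
A set $X$ *splits* a set $A$ if it meets $A$ but does not contain it.

**Lemma 4.** Given any of the following objects, a dominated request can be found in time $2^{O(b)}n^{O(1)}$.

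- **(a)** A vertex that is an end of more than $2ah$ requests.
- **(b)** A set $Q$ of $m$ terminals such that every region $X$ has $|Q\cap X|\le2b$ or $|Q\setminus X|\le 2b$.
- **(c)** A partition $\mathcal Q$ of $V(G)$ such that every region splits at most $b$ parts, and more than $2(b+1)ah|\mathcal Q|$ ordered pairs $(A,B)$ of parts have a request $r$ with $s_r\in A$ and $t_r\in B$.

*Proof.* The definition of domination is symmetric in the first and second ends.

(a) We may assume that more than $ah$ requests have the same first end. For each $w\in W$ and each kind, consider the family $(\{t_r\})$ indexed by those of these requests that have this kind, and mark a $(w,1)$-core. Some request stays unmarked, and it is dominated.

(b) We may assume that at least half of $Q$ consists of first ends. Choose a set $R'$ of more than $2(2b+1)ah$ requests with distinct first ends in $Q$. For each $w\in W$ and each kind, consider the families $(\{s_r\})$ and $(\{t_r\})$ indexed by the requests of that kind in $R'$. Mark a $(w,2b+1)$-core of each. Some $r\in R'$ stays unmarked.

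Let $w\in W$, and let $X\ni s_r$ and $Y\ni t_r$ be $w$-regions. By the first core, $|Q\cap X|>2b$, and hence $|Q\setminus X|\le2b$. By the second core, $Y$ contains the second ends of $2b+1$ marked requests of the same kind as $r$. Their first ends are distinct vertices of $Q$, so one of them lies in $X$. Thus $r$ is dominated.

(c) Choose one request for each of the ordered pairs in question. For each $w\in W$ and each kind, let $\Pi$ be the set of pairs whose chosen request has that kind, and mark pairs in two rounds.

1. For each part $A$, compute a $(w,b+1)$-core $L(A)$ of $\{B:(A,B)\in\Pi\}$, and mark the pairs $(A,B)$ with $B\in L(A)$. Let $\Pi'\subseteq\Pi$ consist of the pairs not marked in this round.
2. For each part $B$, compute a $(w,b+1)$-core $L'(B)$ of $\{A:(A,B)\in\Pi'\}$, and mark the pairs $(A,B)$ with $A\in L'(B)$.

In total at most $2(b+1)ah|\mathcal Q|$ pairs are marked. Let $(A,B)$ be a pair that is never marked, and let $r$ be its chosen request.

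Take $w\in W$ and $w$-regions $X\ni s_r$ and $Y\ni t_r$. Consider the two rounds for $w$ and the kind of $r$.

The region $X$ meets $A$, and $(A,B)\in\Pi'$, and $A\notin L'(B)$. So $X$ meets $b+1$ parts in $L'(B)$. It splits at most $b$ of them, so it contains some part $A'\in L'(B)$. Then $A'\ne A$ and $(A',B)\in\Pi'$, which gives $B\notin L(A')$.

The region $Y$ meets $B$, so it meets $b+1$ parts in $L(A')$. It therefore contains one of them, say $B'$. The request chosen for $(A',B')$ differs from $r$, has the same kind, and has its first end in $X$ and its second end in $Y$. Thus $r$ is dominated. ∎

## 4. Treewidth reduction

**Lemma 5.** In time $2^{O(b^2)}n^{O(1)}$ one can find either a dominated request, or a set $C\subseteq V(G)$ that contains all terminals and all minimal multicuts and satisfies $\operatorname{tw}(\operatorname{torso}(G,C))\le2^{O(b^2)}$.

*Proof.* **Step 1: covering the terminals.** We grow a set $C_0$, initially empty, while maintaining two invariants.

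- The graph $\operatorname{torso}(G,C_0)$ has a tree decomposition with bags of size at most $m+b$.
- Each component $K$ of $G-C_0$ has $|N(K)|\le m$, and $G-K$ contains vertex-disjoint paths that start at all vertices of $N(K)$ and end at terminals. Call these paths the *linkage* of $K$. One-vertex paths are allowed.

Each iteration adds to $C_0$ between $1$ and $b$ vertices of one component $K$. This preserves the first invariant. Indeed, $N(K)$ is a clique of the torso and so lies in a bag, and we attach a new bag consisting of $N(K)$ and the added vertices.

Suppose a component $K$ contains a terminal $t$. If $|N(K)|<m$, add $t$ to $C_0$. The old linkage and the one-vertex path $t$ supply linkages for the new components.

Now suppose $|N(K)|=m$, and let $H=G[K\cup N(K)]$. Test whether some two disjoint $(b+1)$-subsets of $N(K)$ can be separated in $H$ by at most $b$ vertices. Here the separator may include vertices of the two subsets. The test takes $m^{O(b)}=2^{O(b^2)}$ flow computations.

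*If there are no such subsets*, let $Q$ be the set of the $m$ terminals at which the linkage ends. Suppose a region $X$ has $|Q\cap X|>2b$ and $|Q\setminus X|>2b$. At most $b$ linkage paths meet $N(X)$, and each other path lies wholly inside or wholly outside $X$. So $N(K)\cap X$ and $N(K)\setminus X$ both have more than $b$ vertices. They are separated by $N(X)$, which contradicts the test. Hence Lemma 4(b) applies to $Q$, and we return a dominated request.

*If there are such subsets*, add to the first one all vertices of $N(K)$ reachable from it in $H$ minus the separator. Call the result $N_1$, and put $N_2=N(K)\setminus N_1$. Then $|N_1|,|N_2|>b$, and at most $b$ vertices separate $N_1$ from $N_2$ in $H$.

Let $Z$ be a minimum such separator. By Menger's theorem, $H$ has disjoint $N_1$–$N_2$ paths $P_z$, for $z\in Z$, such that $P_z$ meets $Z$ only in $z$ and meets $N(K)$ only in its ends. The sets $N_1\setminus Z$ and $N_2\setminus Z$ are nonempty and $K$ is connected, so $Z\cap K\ne\emptyset$. Add $Z\cap K$ to $C_0$.

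A component $K'$ of $K-Z$ cannot have neighbours in both $N_1\setminus Z$ and $N_2\setminus Z$. By symmetry assume that it has none in $N_2\setminus Z$. Then $N(K')\subseteq N_1\cup Z$, and this set has at most $m-(b+1)+b<m$ vertices.

To obtain a linkage for $K'$, keep the old paths starting in $N_1\setminus Z$. From each $z\in Z$, follow $P_z$ to its end in $N_2$, and continue along the old path starting there. These paths are disjoint, because each old path meets $H$ only in its first vertex. They avoid $K'$, because otherwise the part of some $P_z$ after $z$ would give $K'$ a neighbour in $N_2\setminus Z$. Keep the paths that start in $N(K')$. This restores the second invariant.

When the process stops, $C_0$ contains all terminals.

**Step 2: covering the multicuts.** For each component $K$ of $G-C_0$ and each nonadjacent pair $x,y\in N(K)$, apply (T2) to $G[K\cup\{x,y\}]$. This gives a subset of $K$ whose torso in $G[K]$ has treewidth $2^{O(b^2)}$. Let $C$ be the union of $C_0$ and all these sets. There are at most $m^2$ sets for each $K$, so (T3) and (T4) give $\operatorname{tw}(\operatorname{torso}(G,C))\le2^{O(b^2)}$.

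Let $S$ be a minimal multicut, and let $v\in S$ lie in a component $K$ of $G-C_0$. We show that $v\in C$.

Some request is not cut by $S\setminus\{v\}$. Name its ends $s,t$ so that $\vec G-S$ has no path from $s$ to $t$. Then $\vec G$ has a directed path $P$ from $s$ to $t$ that meets $S$ exactly in $v$. Since $s,t\in C_0$, the vertex $v$ is internal to $P$. Put $X=\mathrm{Out}_S(s)$.

The part of $P$ before $v$ lies in $X^*$, so $v\in N(X^*)$. An element of $V$ after $v$ on $P$ is not in $S$, and it is not in $X$ because $t\notin X$. Consequently no element of $E$ after $v$ has an end in $X$. By Lemma 1, the part of $P$ after $v$ avoids $X^*\cup N(X^*)$.

Let $x$ and $y$ be the nearest vertices of $C_0$ before and after $v$ on $P$. They lie in $N(K)$, with $x\in X^*$ and $y\notin X^*\cup N(X^*)$. So they are nonadjacent, and the set $N(X^*)\cap K$, of size at most $b$, separates them in $G[K\cup\{x,y\}]$. The subpath of $P$ from $x$ to $y$ meets this set only in $v$. Hence every minimal separator inside it contains $v$, and $v\in C$. ∎

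## 5. A merge sequence of bounded degree

Let $C$ be as in Lemma 5. Compute a tree decomposition of $\operatorname{torso}(G,C)$ by (T5). For each component $K$ of $G-C$, attach a leaf with bag $K\cup N(K)$ to a bag containing $N(K)$. Then replace nodes of degree more than three by trees of copies.

The result is a tree decomposition $\mathcal T$ of $G$, of polynomial size and maximum degree at most three. Each bag contains at most $c=2^{O(b^2)}$ vertices of $C$, and adjacent bags share only vertices of $C$. Assign to each vertex of $G$ a *home*: one node whose bag contains it.

A *cluster* is a subtree $A$ of $\mathcal T$ with at most three tree edges leaving it. We associate three vertex sets with it:

- $V_A$ consists of the vertices whose home is in $A$.
- $I_A$ consists of the vertices that occur only in bags of $A$.
- $\partial A$ consists of the vertices that occur both in a bag of $A$ and in a bag outside $A$.

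The axioms of tree decompositions give
$$|\partial A|\le3c,\qquad I_A\subseteq V_A\subseteq I_A\cup\partial A,\qquad N(I_A)\subseteq\partial A,\tag{1}$$
$$I_A\cap\partial B=\emptyset\quad\text{for every cluster $B$ that contains $A$ or is disjoint from $A$.}\tag{2}$$

A *division* $\mathcal P$ is a partition of the nodes of $\mathcal T$ into clusters. Its *request graph* $\Gamma(\mathcal P)$ is the simple graph on $\mathcal P$ in which distinct clusters $A,B$ are adjacent if some request has one end in $V_A$ and the other in $V_B$.

**Lemma 6.** In time $2^{O(b)}n^{O(1)}$ one can find either a dominated request, or divisions $\mathcal P_0,\dots,\mathcal P_M$ such that:

- $\mathcal P_0$ consists of single nodes, and $\mathcal P_M=\{\mathcal T\}$;
- each $\mathcal P_i$ with $i\ge1$ arises from $\mathcal P_{i-1}$ by merging two clusters;
- every $\Gamma(\mathcal P_i)$ has maximum degree at most $d$, where $d=2^{O(b^3)}$.

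*Proof.* Put $g=3c+(3c+1)^{b+1}$, $\rho=2(b+1)ahg$ and $d=12\rho$.

**Sparsity.** We first show that if a division $\mathcal P$ has more than $\rho|\mathcal P|$ edges in its request graph, then we can find a dominated request.

Partition each $V_A$, for $A\in\mathcal P$, as follows. Each vertex of $V_A\cap\partial A$ forms a part by itself. Give each component $K$ of $G[I_A]$ a *tag*: the set $N(K)$ if $|N(K)|\le b$, and any $(b+1)$-subset of $N(K)$ otherwise. The components of $G[I_A]$ with the same tag together form one part. By (1), this defines a partition $\mathcal Q$ of $V(G)$ with at most $g|\mathcal P|$ parts.

We claim that a region $X$ splits at most $b$ parts. This is clear if $X$ lies within one of the components $K$. Otherwise we show that every split part meets $N(X)$.

Suppose a split part avoids $N(X)$. Then it contains a component $K\subseteq X$ and a component $K'$ disjoint from $X$. Since $X$ is connected and $X\ne K$, the set $N(K)$ meets $X$. Also $N(K)\subseteq X\cup N(X)$, so at most $b$ vertices of $N(K)$ lie outside $X$. In both cases of its definition, the tag of $K$ therefore contains a vertex of $X$. This vertex has a neighbour in $K'$, and that neighbour lies in $N(X)$, a contradiction.

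The claim follows, and Lemma 4(c) applies to $\mathcal Q$.

**Merging.** Each node is the home of at most $c$ terminals. Unless Lemma 4(a) applies, $\Gamma(\mathcal P_0)$ has maximum degree at most $2ahc\le d$.

Suppose the current division has $p\ge2$ clusters. We may assume that its request graph has at most $\rho p$ edges. Contracting the clusters in $\mathcal T$ gives a tree of maximum degree at most three. This tree has at most $p/2-1$ nodes of degree three, and hence at most $p/2-1$ edges joining two such nodes. So it has at least $p/2$ other edges. Merging along any of those gives a cluster.

Sum the request-graph degrees of the two ends over all those edges. Each cluster is counted at most three times, so the sum is at most $6\rho p$. Some edge therefore contributes at most $12\rho=d$. Merge along it. The new cluster has degree at most $d$, and no other degree increases. ∎

## 6. Few reachability patterns

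The next lemma holds in every digraph. It keeps the dependence on the parameter single-exponential.

**Lemma 7.** Let $H$ be a digraph and $P$ a set of ordered pairs of vertices. As $S$ ranges over the vertex sets of size at most $k$, the set
$$\{(x,y)\in P:\ H-S\text{ has a path from $x$ to $y$}\}$$
takes at most $(|P|+1)^{O(k^4)}$ values.

*Proof.* Fix a vertex $w$ and a set $T$ of at most $N$ vertices. We first show that the subset of $T$ reachable from $w$ in $H-S$ takes at most $1+4^k(N+1)^{k(k+1)}$ values.

The sets $S$ containing $w$ give one value, so assume $w\notin S$. Attach a new sink to each vertex of $T$, and let $T_0$ be the set of new sinks not reachable from $w$ after deleting $S$. By (T1) there is an important $(w,T_0)$-separator $Z$ with $|Z|\le k$ whose reach $X$ contains the reach of $S$. The new sinks outside $X$ are exactly those in $T_0$, so $Z$ determines the value in question.

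By minimality, each $z\in Z$ has an in-neighbour in $X$. Since $Z$ is important, no set of at most $|Z|$ vertices outside $X\cup\{z\}\cup T_0$ separates $X\cup\{z\}$ from $T_0$. By Menger's theorem, this is witnessed by an arc from $z$ to $T_0$, or by $|Z|+1$ internally disjoint paths from $X\cup\{z\}$ to $T_0$. Let $T_1\subseteq T_0$ be the set of last vertices of these witnesses, over all $z\in Z$. Then $|T_1|\le k(k+1)$.

A reach strictly larger than $X$ contains some $z\in Z$. By the witnesses, no $(w,T_1)$-separator of size at most $|Z|$ has such a reach. In particular, no proper subset of $Z$ is a $(w,T_1)$-separator. Thus $Z$ is an important $(w,T_1)$-separator. There are at most $(N+1)^{k(k+1)}$ choices for $T_1$, and then at most $4^k$ for $Z$. This proves the bound. By reversing arcs, it also holds for the subset of $T$ that reaches $w$.

Now suppose the family in the lemma shatters $N$ pairs $(x_i,y_i)$. Then some set $S_0$ of size at most $k$ meets all paths from $x_i$ to $y_i$, for all $i$. For any $S$, the vertex $x_i$ reaches $y_i$ in $H-S$ exactly when $x_i$ reaches some $w\in S_0$ that reaches $y_i$ in $H-S$. So the pattern of $S$ on the $N$ pairs is determined by at most $2k$ subsets of the sort just counted. Therefore
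$$2^N\le\big(1+4^k(N+1)^{k(k+1)}\big)^{2k},$$
which gives $N=O(k^4)$. Apply (T6). ∎

## 7. The algorithm

Apply Lemmas 5 and 6. Whenever one of them returns a dominated request, delete it and start again. By Lemma 2 the multicuts do not change. After at most $|R|$ restarts we have the set $C$ and the divisions $\mathcal P_0,\dots,\mathcal P_M$. Write $\Gamma_i=\Gamma(\mathcal P_i)$.

The empty set can be tested directly. Fix $j$ with $1\le j\le k$. We may assume $j\le|U\cap C|$, since otherwise there is no minimal multicut of size $j$.

### 7.1 Placements and types

A *placement* is an injective map $\sigma$ from a subset of $[j]=\{1,\dots,j\}$ to $U\cap C$. It is *total* if its domain is $[j]$. For $\ell\in\{0,\dots,j\}$ put
$$\sigma^\ell=\{\sigma(q):q\in\operatorname{dom}\sigma,\ q\ne\ell\}.$$
The image $\sigma^0$ of a total placement is a minimal multicut exactly when
$$\{\ell:\sigma^\ell\text{ fails to cut some request}\}=[j].\tag{3}$$

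For a cluster $A$, let $\sigma_A$ be the restriction of $\sigma$ to the indices mapped into $V_A$. The *$A$-type* of a placement $\pi$ into $V_A$ consists of:

- the domain of $\pi$;
- the restriction of $\pi$ to the indices mapped into $\partial A$;
- for each $\ell$, the set of pairs $(x,y)\in(\partial A)^2$ joined in $\vec G$ by a directed walk of positive length whose internal vertices all lie in $I_A\setminus\pi^\ell$.

Apply Lemma 7 to the digraph formed by $I_A$ together with a source copy and a sink copy of each vertex of $\partial A$. It shows that each cluster has at most $2^{O(b^2k^5)}$ types.

**Lemma 8 (exchange).** Let $\sigma'$ arise from a placement $\sigma$ by replacing $\sigma_A$ with a placement into $V_A$ of the same $A$-type. Then:

1. For each $\ell$, reachability between vertices outside $I_A$ is the same in $\vec G-\sigma^\ell$ and $\vec G-\sigma'^\ell$.
2. For each cluster $B\supseteq A$, the placements $\sigma_B$ and $\sigma'_B$ have the same $B$-type.

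*Proof.* The two placements have the same domain and agree outside $I_A$. Consider a walk with both ends outside $I_A$. By (1), each maximal segment of it inside $I_A$ is preceded and followed by vertices of $\partial A$. Equality of types lets us replace a segment that avoids $\sigma^\ell$ by one inside $I_A$ that avoids $\sigma'^\ell$, and conversely. This proves statement 1. It also proves statement 2, because $I_A\subseteq I_B$ and $I_A\cap\partial B=\emptyset$. ∎

**Lemma 9 (locality).** Let $A,B$ be clusters of one division, possibly equal. Let $r$ have one end in $V_A$ and the other in $V_B$. Whether $\sigma^\ell$ cuts $r$ is determined by $\sigma_A$, $\sigma_B$, and the reachability relation of $\vec G-\sigma^\ell$ on $\partial A\cup\partial B$. Here a vertex reaches itself exactly when it is not deleted.

*Proof.* Consider a directed path from $V_A$ to $V_B$. It may lie inside $I_A$, in which case $A=B$. Otherwise, by (1) and (2), it has a first vertex $x$ in $\partial A$ and a last vertex $y$ in $\partial B$, with $x$ no later than $y$. The part before $x$ lies in $I_A$, and the part after $y$ lies in $I_B$. So the stated data determine whether one end of $r$ reaches the other. The same holds in the opposite direction. ∎

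We compute one *representative* placement for each type of each cluster in the sequence. For a single node there are at most $(c+1)^k$ placements to try. For a merged cluster $A_1\cup A_2$, Lemma 8 shows that it suffices to try the unions of representatives for $A_1$ and $A_2$ with disjoint domains.

### 7.2 Subproblems

Let $\sigma$ be a total placement. A cluster $A$ is *occupied* if $\sigma_A$ is nonempty. A *group of $\sigma$ at level $i$* is the vertex set of a component of the subgraph of $\Gamma_i$ induced by the occupied clusters.

A *subproblem* is a triple $(i,\sigma,\mathcal G)$, where $\mathcal G$ is such a group. Put $V_{\mathcal G}=\bigcup_{A\in\mathcal G}V_A$, and let $R_{\mathcal G}$ be the set of requests with an end in $V_{\mathcal G}$.

A *variant* of the subproblem is a placement $\pi$ into $V_{\mathcal G}$ such that $\pi_A$ and $\sigma_A$ have the same type for every $A\in\mathcal G$. Let $\sigma[\pi]$ be the total placement obtained by replacing the part of $\sigma$ in $V_{\mathcal G}$ with $\pi$. The *outcome* of $\pi$ is
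$$\{\ell:\sigma[\pi]^\ell\text{ fails to cut some request in }R_{\mathcal G}\}.$$
Let $F(i,\sigma,\mathcal G,O)$ be the set of variants with outcome $O$. We will compute its size and, if it is nonempty, a member of minimum weight.

The *key* of a subproblem consists of:

- $i$ and $\mathcal G$;
- the types of $\sigma_A$ for $A\in\mathcal G$;
- for each $\ell$, the reachability relation of $\vec G-\sigma^\ell$ on $\bigcup_A\partial A$, where $A$ ranges over $\mathcal G$ and its neighbours in $\Gamma_i$.

**Lemma 10.** The key determines all the sets $F(i,\sigma,\mathcal G,O)$. There are $2^{O(b^8)}n^{O(1)}$ keys.

*Proof.* The types determine the variants. By Lemma 8 and (2), the placements $\sigma[\pi]$ and $\sigma$ give the same reachability relations on the boundary vertices of level $i$. Each cluster containing the home of an end of a request in $R_{\mathcal G}$ is either in $\mathcal G$ or an unoccupied neighbour of $\mathcal G$. By Lemma 9, the key and $\pi$ therefore determine the outcome of $\pi$.

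There are $d^{O(k)}n^{O(1)}$ choices of $i$ and a connected set $\mathcal G$ of at most $k$ clusters. There are $2^{O(b^2k^6)}$ choices of types. Each of the at most $k+1$ relations is on a set of at most $3ck(d+1)=2^{O(b^3)}$ vertices. By Lemma 7, together they take at most $2^{O(b^3k^5)}$ values. The bound follows since $k\le b$. ∎

### 7.3 The recurrence

At level $0$ there are at most $(kc+1)^k$ placements into $V_{\mathcal G}$, and we test them all.

Now let $i\ge1$, and let $A=A_1\cup A_2$ be the cluster created at level $i$. Define a list $\Sigma$ of total placements.

- If $A\notin\mathcal G$, let $\Sigma=\{\sigma\}$.
- If $A\in\mathcal G$, consider each pair of representatives for $A_1$ and $A_2$ with disjoint domains whose union has the same $A$-type as $\sigma_A$. Put into $\Sigma$ the placement obtained from $\sigma$ by replacing $\sigma_A$ with that union.

Each $\tau\in\Sigma$ has the same groups at level $i$ as $\sigma$. Each group of $\tau$ at level $i-1$ lies within one group at level $i$. Let $\mathcal G_1,\dots,\mathcal G_p$ be those that lie within $\mathcal G$. They depend on $\tau$, and $p\le k$. Let $O_\tau$ be the set of $\ell$ such that $\tau^\ell$ fails to cut some request in $R_{\mathcal G}\setminus\bigcup_qR_{\mathcal G_q}$.

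**Lemma 11.** We have
$$F(i,\sigma,\mathcal G,O)=\bigsqcup_{\tau\in\Sigma}\ \ \bigsqcup_{\substack{O_1,\dots,O_p\\O_\tau\cup O_1\cup\dots\cup O_p=O}}\big\{\pi_1\cup\dots\cup\pi_p:\ \pi_q\in F(i-1,\tau,\mathcal G_q,O_q)\big\},$$
and each placement on the right arises exactly once.

*Proof.* Classify the variants of $(i,\sigma,\mathcal G)$ by their types on the clusters of level $i-1$. By Lemma 8, the classes correspond bijectively to the members of $\Sigma$. The class of $\tau$ consists exactly of the unions $\pi=\pi_1\cup\dots\cup\pi_p$, where $\pi_q$ is a variant of $(i-1,\tau,\mathcal G_q)$. The sets $V_{\mathcal G_q}$ are disjoint, so $\pi$ determines each $\pi_q$.

It remains to compute the outcome of such a $\pi$. By Lemma 8 and (2), the placements $\sigma[\pi]$, $\tau[\pi_q]$ and $\tau$ all give the same reachability relations on the boundary vertices of level $i-1$.

Let $r\in R_{\mathcal G_q}$. At level $i-1$, each end of $r$ has its home in a cluster that is in $\mathcal G_q$ or is unoccupied. The placements $\sigma[\pi]$ and $\tau[\pi_q]$ agree on these clusters. By Lemma 9, $\sigma[\pi]^\ell$ cuts $r$ exactly when $\tau[\pi_q]^\ell$ does.

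Now let $r\in R_{\mathcal G}\setminus\bigcup_qR_{\mathcal G_q}$. Suppose an end of $r$ had its home in an occupied cluster $B$ of level $i-1$. The cluster of level $i$ containing $B$ would be occupied, and equal or adjacent to a member of $\mathcal G$. It would thus belong to $\mathcal G$, and $B$ would belong to some $\mathcal G_q$, a contradiction. So both ends of $r$ have their homes in unoccupied clusters. By Lemma 9, $\sigma[\pi]^\ell$ cuts $r$ exactly when $\tau^\ell$ does.

Hence the outcome of $\pi$ is the union of $O_\tau$ and the outcomes of the $\pi_q$. ∎

### 7.4 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Suppose first that a guard is given. Evaluate the recurrence from the top, storing results by key. For sizes, use sums and products. For minimum weights, use minima and sums, and keep a witness. By Lemma 10, each key needs to be expanded only once, using the first subproblem that has it. One expansion takes time $2^{O(b^2k^5)}n^{O(1)}$, apart from recursive calls. The total time is $2^{O(b^8)}n^{O(1)}$.

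At level $M$ there is one cluster, and its boundary is empty. So every total placement is a variant of $(M,\sigma,\{\mathcal T\})$, for any total $\sigma$. By (3) and Lemma 5, the set $F(M,\sigma,\{\mathcal T\},[j])$ consists of the $j!$ orderings of each minimal multicut of size $j$. This gives the count and a minimum-weight solution.

To obtain a guard we use iterative compression [22] on the requests. Order them as $r_1,r_2,\dots$, and solve the instances with requests $\{r_1,\dots,r_q\}$ for $q=1,2,\dots$ in turn. Backflow does not depend on the requests. If some instance has no multicut, then the full instance has none.

Otherwise, let $S$ be a multicut for the first $q-1$ requests, with $S=\emptyset$ when $q=1$. The vertices in $S$, the tails of the arcs in $S$, and $s_{r_q}$ form a guard for the first $q$ requests. The whole procedure costs an additional factor $|R|$. ∎

*Proof of Theorem 2.* If there is no multicut, output the empty set. Otherwise, a multicut gives a guard as above. Apply Lemma 5, deleting dominated requests until it returns a set $C\subseteq V\cup E$.

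Let $C^+$ be $C$ together with the ends of all arcs in $C$. A component $K$ of $G-C$ receives at most $2|N(K)|$ new vertices, and $N(K)$ is a clique in $\operatorname{torso}(G,C)$. By (T4), $\operatorname{torso}(G,C^+)$ has treewidth $2^{O(b^2)}$.

Put $C^\circ=C^+\cap V$. An arc with an end outside $C^\circ$ is not in $C^+$. So each edge of the torso of $C^\circ$ in the underlying graph of $D$ appears in $\operatorname{torso}(G,C^+)$, either as an edge or subdivided once by an arc in $C$. The first torso is therefore a minor of the second. ∎

## 8. Logical constraints

*Proof of Theorem 3.* Represent $(D,S)$ by $\vec G$, with vertex labels for $V$, $E$ and $S$. Then $\varphi$ becomes a CMSO sentence on labelled digraphs. Add to it the first-order condition that the labelled digraph has this form. The resulting sentence can be tested in polynomial time on arbitrary labelled digraphs with boundedly many vertices labelled $S$, and the exponent depends only on $e$.

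For a placement $\pi$ into $V_A$, let $H_A(\pi)$ be $\vec G[I_A\cup\partial A]$, with $\pi^0$ labelled $S$ and with $\partial A$ as a numbered boundary. Call two labelled digraphs with the same boundary *equivalent* if gluing them to any third one along the boundary gives the same truth value.

For boundaries of size at most $3c$, this equivalence has finitely many classes [8; see also 3]. For fixed $\varphi$, $k$ and $\beta$, build into the algorithm one distinguishing digraph for each pair of classes. Equivalence can then be decided by a bounded number of tests.

Add the class of $H_A(\pi)$ to the $A$-type of $\pi$. The number of types remains bounded in terms of $\varphi$, $k$ and $\beta$. Lemma 8 remains true: for $B\supseteq A$, the digraph $H_B(\sigma_B)$ is obtained by gluing $H_A(\sigma_A)$ to a digraph that the exchange does not alter. So Section 7 applies with the refined types.

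At level $M$, the type of a total placement determines whether its image satisfies $\varphi$. Combine the results for $F(M,\sigma,\{\mathcal T\},[j])$ over the total representatives $\sigma$ whose images satisfy $\varphi$. ∎

## References

1. S. Baswana, K. Choudhary, L. Roditty. Fault-tolerant subgraph for single-source reachability: general and optimal. *SIAM J. Comput.*, 2018.
2. V. Blažej, S. Jana, J. Olkowski, M. S. Ramanujan, P. Strulo. Important cuts with logical constraints: a meta-theorem for Eulerian digraphs. arXiv:2611.19368.
3. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM*, 2016.
4. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width III: Max Independent Set, Min Dominating Set, and Coloring. arXiv:2007.14161.
5. N. Bousquet, J. Daligault, S. Thomassé. Multicut is FPT. *SIAM J. Comput.*, 2018.
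6. R. Chitnis, M. Hajiaghayi, D. Marx. Fixed-parameter tractability of Directed Multiway Cut parameterized by the size of the cutset. *SIAM J. Comput.*, 2013.
7. H. Chu, Y. Liu, D. Lokshtanov, J. Peng, K. Tian, M. Xiao. Faster parameterized Vertex Multicut. arXiv:2602.13981.
8. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.*, 1990.
9. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
10. E. Eiben, C. Rambaud, M. Wahlström. On the parameterized complexity of symmetric directed multicut. IPEC 2022.
11. F. V. Fomin, D. Lokshtanov, S. Saurabh, Mi. Pilipczuk, M. Wrochna. Fully polynomial-time parameterized computations for graphs and matrices of low treewidth. *ACM Trans. Algorithms*, 2018.
12. E. Galby, R. Sharma, B. van der Steenhoven. Tractability of hard digraph cut problems on Eulerian instances: treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869.
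13. S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. SODA 2014.
14. M. Hatzel, L. Jaffke, P. T. Lima, T. Masařík, Ma. Pilipczuk, R. Sharma, M. Sorge. Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. SODA 2023.
15. E. J. Kim, T. Masařík, Ma. Pilipczuk, R. Sharma, M. Wahlström. On weighted graph separation problems and flow-augmentation. arXiv:2208.14841.
16. D. Lokshtanov, F. Panolan, S. Saurabh, R. Sharma, M. Zehavi. Covering small independent sets and separators with applications to parameterized algorithms. arXiv:1705.01414.
17. D. Marx. Parameterized graph separation problems. *Theoret. Comput. Sci.*, 2006.
18. D. Marx, B. O'Sullivan, I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Trans. Algorithms*, 2013. arXiv:1110.4765.
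19. D. Marx, I. Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. *SIAM J. Comput.*, 2014.
20. G. Osipov, Ma. Pilipczuk, M. Wahlström. Parameterized complexity of MinCSP over the point algebra. arXiv:2310.05839.
21. Ma. Pilipczuk, M. Wahlström. Directed multicut is W[1]-hard, even for four terminal pairs. *ACM Trans. Comput. Theory*, 2018.
22. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.*, 2004.
23. N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A*, 1972.
24. R. Thomas. A Menger-like property of tree-width: the finite case. *J. Combin. Theory Ser. B*, 1990.
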